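\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}

\newcommand{\N}{\mathbb{N}}

\title[The Random Analogue of Gilbreath's Conjecture]{A Short Proof of the Random Analogue of Gilbreath's Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chase proved that if the primes are replaced by a sequence with small random gaps, then almost surely all but finitely many rows of iterated absolute differences begin with $1$. Chase, Hunter, and Tao later allowed much larger gaps, by counting towers of two-valued triangles. We give a short, self-contained proof of Chase's theorem, in a stronger form, in which the only event to be estimated concerns a single block in a single row.
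\end{abstract}

\maketitle

\section{Introduction}

Write down a sequence of non-negative integers and call it \emph{row $0$}. For $i \ge 0$, let \emph{row $i+1$} consist of the absolute differences of adjacent terms of row $i$. The first six primes, for instance, generate the following rows.
\[
\begin{array}{ccccccccccc}
2&&3&&5&&7&&11&&13\\
&1&&2&&2&&4&&2&\\
&&1&&0&&2&&2&&\\
&&&1&&2&&0&&&\\
&&&&1&&2&&&&\\
&&&&&1&&&&&
\end{array}
\]
Gilbreath's conjecture, which goes back to Proth \cite{proth}, predicts that when row $0$ is the sequence of all primes, every later row begins with $1$. Odlyzko \cite{odlyzko} checked this for the primes up to $10^{13}$, and suggested that random sequences with small gaps should eventually behave in the same way.

Chase \cite{chase} gave the first proof of such a statement. His main result is the following theorem for increasing $f$ with $f(n) \le \frac{1}{100}\frac{\log\log n}{\log\log\log n}$ for large $n$. Our proof covers the wider range below with no extra effort.

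\begin{theorem}\label{first}
Suppose $f:\N\to\{2,3,\dots\}$ satisfies $f(n)\le \frac{1}{100}\frac{n}{\log n}$ for all large $n$. Let $u_2,u_3,\dots$ be independent, with $u_n$ uniform on $\{0,\dots,f(n)-1\}$, and take row $0$ to be the sequence given by $a_1=2$, $a_2=3$, and $a_{n+1}=a_n+2u_n$ for $n\ge2$. Then, almost surely, row $M$ begins with $1$ for all large $M$.
\end{theorem}

Chase derives his result from a finite statement, \cite[Theorem 2]{chase}, which is the second assertion of the next theorem.

\begin{theorem}\label{second}
Let $C\ge2$, $L\ge1$, and $M>CL$ be integers, and let row $0$ consist of $M$ independent uniform elements of $\{0,\dots,C-1\}$. Then row $CL$ is $\{0,1\}$-valued with probability at least $1-M^3(2/3)^L$.

In particular, if $M$ is large and $2\le C\le\frac{1}{100}\frac{\log\log M}{\log\log\log M}$, then row $\lfloor e^{\sqrt[5]{\log M}}\rfloor$ is $\{0,1\}$-valued with probability at least $1-e^{-e^{\sqrt[20]{\log M}}}$.
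\end{theorem}

The obstacle to both theorems is a long \emph{$\{0,d\}$-block} with $d\ge2$, meaning a run of consecutive terms of one row, each equal to $0$ or $d$. Chase excludes such blocks by way of a lower bound for the probability that a term vanishes, obtained from random walks on de Bruijn graphs. He then needs a further argument near the places where $f$ changes value. Chase, Hunter, and Tao \cite[Theorem 1.3]{cht} found a different proof, which permits general distributions and gaps as large as $\delta n$. They show that a term exceeding $1$ is joined to row $0$ by a tower of two-valued triangles. They then bound the probability of each tower and count the possible towers.

We use one idea from each paper: the maximum of a row soon drops unless the row has a long block \cite{chase}, and confining many terms to $\{0,d\}$ is exponentially unlikely \cite{cht}. Our point is that the second fact, for one block in one row, already suffices. The estimate does not depend on the depth of the row, so it excludes all blocks of logarithmic length at once, and no towers have to be built or counted. The same descent of the maximum also produces the leading $1$.

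Sections \ref{blocks}--\ref{deduction} contain the whole proof and rely on no result of either paper. Section \ref{remarks} is a supplement, in which we recover the linear range of \cite{cht} by a short induction.

\section{An Upper Bound for Long Blocks}\label{blocks}

For a finite sequence $x_1,\dots,x_n$, let $\Delta(x_1,\dots,x_n)$ be the single term of its last row, row $n-1$. Thus the $j^{\text{th}}$ term of row $i$ is $\Delta(x_j,\dots,x_{j+i})$.

\begin{lemma}\label{step}
Fix non-negative integers $x_1,\dots,x_i$, where $i\ge0$, and an integer $d\ge2$. The set of integers $y\ge0$ with $\Delta(x_1,\dots,x_i,y)\in\{0,d\}$ contains no two consecutive integers.
\end{lemma}

\begin{proof}
If a row generated by $x_1,\dots,x_i,y$ ends in $c,z$, then the next row ends in $|z-c|$, and $c$ does not depend on $y$. So $y\mapsto\Delta(x_1,\dots,x_i,y)$ is a composition of maps $z\mapsto|z-c|$ with $c$ a fixed integer. Each of these sends integers differing by exactly $1$ to integers differing by exactly $1$, so the composition does too. No two elements of $\{0,d\}$ differ by $1$.
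\end{proof}

\begin{proposition}\label{noblocks}
Let row $0$ consist of at most $M$ independent random variables $u_n$, with $u_n$ uniform on $\{0,\dots,C_n-1\}$ for some $C_n\ge2$. For any $L\ge1$, with probability at least $1-M^3(2/3)^L$, no row has a $\{0,d\}$-block of length $L$ with $2\le d\le M$.
\end{proposition}

\begin{proof}
Fix $d$ and $i$, and let $b_j=\Delta(u_j,\dots,u_{j+i})$ be the terms of row $i$. Condition on all $u_n$ with $n<j+i$. This determines the terms to the left of $b_j$. By Lemma \ref{step}, at most $\lceil C/2\rceil\le 2C/3$ of the $C=C_{j+i}$ values of $u_{j+i}$ give $b_j\in\{0,d\}$. Multiplying these conditional probabilities from left to right, we see that $L$ specified consecutive terms of row $i$ all lie in $\{0,d\}$ with probability at most $(2/3)^L$. There are at most $M$ choices for each of $d$, $i$, and the starting position.
\end{proof}

\section{Finishing the Proof of Theorem \ref{second}}\label{descent}

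The rest of the argument is deterministic. Since $|x-y|\le\max(x,y)$ for $x,y\ge0$, the maximum cannot grow from one row to the next. The next lemma describes what happens when it stays constant.

\begin{lemma}\label{rigid}
Let $d\ge1$. If $x_1,\dots,x_L\in\{0,1,\dots,d\}$ and $\Delta(x_1,\dots,x_L)=d$, then every $x_j$ is $0$ or $d$.
\end{lemma}

\begin{proof}
This is trivial for $L=1$. For $L\ge2$, induction shows that every difference $|x_j-x_{j+1}|$ is $0$ or $d$, so the $x_j$ are all congruent modulo $d$. The differences do not all vanish, so some pair $\{x_j,x_{j+1}\}$ equals $\{0,d\}$. Hence every $x_j$ is a multiple of $d$.
\end{proof}

\begin{corollary}\label{drop}
Let $t,D,L$ be positive integers, and let row $0$ have more than $DL$ terms, all in $\{0,\dots,D\}$. If no row has a $\{0,d\}$-block of length $L$ with $t<d\le D$, then all terms of row $DL$ are at most $t$.
\end{corollary}

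\begin{proof}
Suppose row $i$ has maximum $d>t$. Each term of row $i+L-1$ is $\Delta$ of $L$ consecutive terms of row $i$, so by Lemma \ref{rigid} it is less than $d$. The maximum, which starts at $D$ or less, therefore falls by at least $1$ every $L$ rows until it is at most $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
The first assertion is Proposition \ref{noblocks} combined with Corollary \ref{drop} for $t=1$ and $D=C$. For the second, take $L=\lceil e^{\sqrt[10]{\log M}}\rceil$. For large $M$ we have $CL\le e^{\sqrt[5]{\log M}}<M$ and $M^3(2/3)^L\le e^{-e^{\sqrt[20]{\log M}}}$, and all rows below a $\{0,1\}$-valued row are $\{0,1\}$-valued.
\end{proof}

\section{Proof of Theorem \ref{first}}\label{deduction}

Let $M$ be large, and put
\[
L=\lceil 13\log M\rceil,\qquad D=2\max_{n\le M}f(n)\le\frac{M}{50\log M},
\]
so that $D(L+1)<M$. The first term of row $M$ is $\Delta(x)$, where
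\[
x=(1,2u_2,\dots,2u_M)
\]
has $M$ terms, all at most $D$. Each row generated by $x$ consists of an odd number followed by twice the corresponding row generated by $u=(u_2,\dots,u_M)$.

By Proposition \ref{noblocks}, outside an event of probability at most $M^3(2/3)^L\le M^{-2}$, no row of $u$ has a $\{0,d\}$-block of length $L$ with $2\le d\le M$. In that case no row of $x$ has a $\{0,d\}$-block of length $L+1$ with $3\le d\le D$. Indeed, deleting the first term of such a block and halving the rest would give a block of length $L$ in a row of $u$. This would be a $\{0,d/2\}$-block if $d$ is even, and a block of zeros, hence a $\{0,2\}$-block, if $d$ is odd.

Corollary \ref{drop}, with $t=2$ and block length $L+1$, now gives $\Delta(x)\le2$. As $\Delta(x)$ is odd, it equals $1$. So row $M$ fails to begin with $1$ with probability at most $M^{-2}$, and the Borel--Cantelli lemma completes the proof. \qed

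\section{Additional Mathematical Remarks}\label{remarks}

The proof above allots about $\log M$ rows to every drop of the maximum, which is why Theorem \ref{first} stops a logarithm short of the linear range of \cite{cht}. Lemmas \ref{step} and \ref{rigid} give that range as well. The following induction is a recursive form of the tower argument, in which a single convergent series replaces the count of towers.

Call a non-negative integer random variable \emph{$\theta$-spread} if it has probability at most $\theta$ of lying in any given set that contains no two consecutive integers.

\begin{proposition}\label{linear}
Let $0<\theta<\rho<1$ and $K=(1-\theta/\rho)^{-2}$. If $u_1,\dots,u_n$ are independent and $\theta$-spread, then for every integer $C\ge1$,
\[
\Pr\big(u_1,\dots,u_n\le C\text{ and }\Delta(u_1,\dots,u_n)\ge2\big)\le K^{C-1}\rho^n.
\]
\end{proposition}

\begin{proof}
For a non-empty interval $I\subseteq\{1,\dots,n\}$, write $\Delta(I)=\Delta((u_m)_{m\in I})$, and let $B_d(I)$ be the event that $\Delta(I)\ge d$ and $u_m\le C$ for all $m\in I$. Let $B_d(\emptyset)$ be the sure event. We show by downward induction on $d=C+1,\dots,2$ that, for all $I$,
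\begin{equation}\label{claim}
\Pr(B_d(I))\le K^{C+1-d}\rho^{|I|}.
\end{equation}
The case $I=\emptyset$ is trivial, and $B_{d}(I)$ is impossible if $d=C+1$ and $I\ne\emptyset$. So let $2\le d\le C$ and $I\ne\emptyset$. For each subinterval $J\subseteq I$, the empty one included, fix a chain of intervals $J=J_0\subset J_1\subset\dots\subset J_k=I$ that adds one index at a time.

Suppose $B_d(I)$ occurs, and take a longest $J\subseteq I$ for which $B_{d+1}(J)$ occurs. If $J\ne I$, then $\Delta(I)=d$, and $\Delta$ is at most $d$ on all subintervals longer than $J$. The subintervals of any one such length make up a row, so Lemma \ref{rigid} applied to these rows gives $\Delta(J_1),\dots,\Delta(J_k)\in\{0,d\}$.

Now fix $J$. Reveal the variables indexed by $J$, which determine $B_{d+1}(J)$, and then the others in the order of the chain. Each new index is an endpoint of its interval $J_s$, so by Lemma \ref{step} or its mirror image, $\Delta(J_s)\in\{0,d\}$ has conditional probability at most $\theta$. At most $k+1$ subintervals have length $|I|-k$, so
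\begin{align*}
\Pr(B_d(I))&\le\sum_{J\subseteq I}\theta^{|I|-|J|}\Pr(B_{d+1}(J))\\
&\le K^{C-d}\rho^{|I|}\sum_{k\ge0}(k+1)(\theta/\rho)^k=K^{C+1-d}\rho^{|I|}.\qedhere
\end{align*}
\end{proof}

If the variables indexed by a finite set $S$ are not assumed to be $\theta$-spread, then \eqref{claim} holds with an extra factor $\theta^{-|I\cap S|}$. The induction is the same, since the chain from $J$ to $I$ loses only a factor $\theta^{-|(I\setminus J)\cap S|}$. Choose $\delta>0$ with $K^\delta\rho<1$, take $C=\lceil\delta n\rceil$, and apply Borel--Cantelli. This gives \cite[Theorem 1.3]{cht}: if $u_1,u_2,\dots$ are independent non-negative integer random variables, all but finitely many are $\theta$-spread, and almost surely $u_n\le\delta n$ for all large $n$, then almost surely $\Delta(u_1,\dots,u_n)\in\{0,1\}$ for all large $n$. For the uniform distributions of Theorem \ref{first}, one may take $\theta=2/3$, $\rho=5/6$, $K=25$, and $\delta=1/20$.

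\section{A Historical Remark}

We record where each ingredient comes from. Lemma \ref{rigid} is a reformulation of \cite[Lemma 3.2]{chase}, and the plan of lowering the maximum one value at a time is also Chase's. For even $d$, an exponential bound on the probability of a $\{0,d\}$-block already follows from his parity formula \cite[Lemma 3.5]{chase}. The idea behind Lemma \ref{step} and Proposition \ref{noblocks}, that sets with no two consecutive integers give such a bound for every $d\ge2$, is due to Chase, Hunter, and Tao \cite{cht}, who call these sets $2$-separated.

The range of $f$ in Theorem \ref{first} lies within the range they treat, so our contribution is the proof. It consists of the reduction to a single block, the treatment of the leading term by the same descent, and the induction of Section \ref{remarks}.

\end{document}
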